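\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ch}{CC}
\DeclareMathOperator{\SL}{SL}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calK{\mathcal{K}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}
\def\IC{\mathcal{IC}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\reg{\mathrm{reg}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

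\begin{document}

\title{Euler obstructions of generic intersections in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"urmann, Simpson and Wang proved that a generic intersection of two smooth affine subvarieties of a flag variety has nonnegative signed Euler characteristic. They asked whether the same holds for the Euler obstruction when one of the subvarieties is singular. We prove that the answer is positive for $\PP^1$ and $\PP^1\times\PP^1$, and negative for every other flag variety. The inequality does hold for subvarieties that are closed in an affine open set, and there it comes from a count of critical points. Using generic translates of tilting sheaves, we also determine which homology classes of a flag variety are Chern classes of perverse sheaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Signs of generic intersections}
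This paper answers a question about the sign of an Euler characteristic. Let $X=G/P$ be a complex flag variety of positive dimension. Let $A$ and $A'$ be irreducible, locally closed, affine subvarieties of $X$, let $g\in G$ be generic, and put $d=\dim A+\dim A'-\dim X$. Sch\"urmann, Simpson and Wang \cite{SSW} proved that
\[
(-1)^d\chi(A\cap gA')\geq0
\]
when $A$ and $A'$ are smooth. They deduced the sign rule for the structure constants of Segre--Schwartz--MacPherson classes of Schubert cells.

The older inequalities of this kind, on semiabelian varieties \cite{FK} and on affine spaces \cite{STV}, are proved by counting critical points. They extend to singular varieties once the Euler characteristic is weighted by MacPherson's local Euler obstruction $\Eu$. The proof in \cite{SSW} uses Artin vanishing instead, and gives neither a count nor such an extension. Section 2 of \cite{SSW} therefore poses two questions, for any complete homogeneous variety. The first asks whether $(-1)^d\chi(A\cap gA')$ counts anything. The second is the following.

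\smallskip
(Q) {\em If $A'$ is smooth and $A$ is arbitrary, is $(-1)^d\chi(\Eu_{A\cap gA'})\geq0$?}
\smallskip

Our main result decides (Q) for each flag variety.

\begin{theorem}\label{th:main}
The answer to \textup{(Q)} is positive if $X$ is $\PP^1$ or $\PP^1\times\PP^1$. For any other flag variety there is a Schubert cell $A'$ such that $(-1)^d\chi(\Eu_{A\cap gA'})$ is unbounded below as $A$ ranges over irreducible affine subvarieties of dimension at most $3$.
\end{theorem}

For $\PP^2$ the counterexample is elementary. Let $A$ be the dual of a smooth cubic with one smooth point removed, and let $A'=\AA^2$. Then $d=1$ and $\chi(\Eu_{A\cap gA'})=2$. In the other cases we use surfaces with a cuspidal edge. They are swept out by disjoint rational curves, and deleting one of these curves keeps the surface affine while lowering its weighted Euler characteristic. The proof is in Section \ref{s:ex}.

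\subsection{Counting critical points}
The inequality holds under a stronger form of affineness.

\begin{theorem}[see Theorem \ref{th:count} and Corollary \ref{c:pos}]\label{th:intropos}
The answer to \textup{(Q)} is positive whenever $A$ is closed in an affine open subset of $X$. Suppose moreover that $A$ and $A'$ are closed in $\{f\neq0\}$ and $\{f'\neq0\}$ respectively, where $f$ and $f'$ are sections of one ample line bundle. Then $(-1)^d\chi(\Eu_{A\cap gA'})$ is the number of critical points of $f/gf'$ on $A_{\reg}\cap gA'_{\reg}$.
\end{theorem}

This answers the first question of \cite{SSW} for triple intersections of Schubert cells (Example \ref{ex:triple}). We do not have a count for arbitrary smooth affine $A$ and $A'$.

\subsection{Perverse sheaves}
Question (Q) asks whether an inequality for perverse sheaves extends to Euler obstructions. To see how far apart the two are, we find all the linear inequalities satisfied by Chern classes of perverse sheaves on $X$.

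\begin{theorem}[see Theorem \ref{th:cone}]\label{th:introcone}
A class in $H_*(X,\ZZ)$ is the Chern--Schwartz--MacPherson class of a perverse sheaf if and only if it is a nonnegative integer combination of the classes of the intersection complexes of Schubert varieties.
\end{theorem}

The coefficients are computed by tensoring with generic translates of tilting sheaves. Signed Euler obstructions can violate these inequalities as well, even for a normal closed subvariety (Example \ref{ex:quadric}). Theorems \ref{th:main} and \ref{th:intropos} do not depend on Theorem \ref{th:introcone}.

\subsection{Related work}
The closest work is \cite{SSW}, and we use its inequality for smooth varieties. Positivity for Segre classes of functions with effective characteristic cycle is studied in \cite{AMSS2}. Huh \cite{Huh} expressed the signed Euler characteristic of a smooth very affine variety as a number of critical points. Our count combines Ginsburg's limit formula \cite{Gi} with the deformation of $T^*X$ to a semisimple coadjoint orbit. This deformation was used by Rossmann and by Schmid and Vilonen to study characteristic cycles; see \cite{SV2}.

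Tilting sheaves on flag varieties were studied in \cite{BBM}, and Nadler \cite{Na} related them to projective objects for the opposite stratification. Section \ref{s:tilt} uses two arguments found in \cite{Yun}. One applies Artin vanishing to both filtrations of a tilting sheaf (Proposition 2.4.1 there, credited to Bezrukavnikov). The other computes cohomology by contracting to a fixed point (Section 4.1 there). A $K$-theoretic counterpart of Proposition \ref{p:dual} appears in \cite{LSZZ}.

\subsection{Notations and convention}
Varieties are over $\CC$, subvarieties are locally closed, sheaves have coefficients in $\QQ$, and functors are derived. The group $G$ is semisimple and simply connected, with opposite Borel subgroups $B^\pm$, maximal torus $T=B^+\cap B^-$ and Weyl group $W$. The parabolic subgroup $P$ contains $B^+$, and $N=\dim X$. For $w\in I=W/W_P$ we put
\[
X_w=B^+wP/P,\qquad Y_w=B^-wP/P.
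\]
The trivial coset is denoted by $o$. Thus $X_o$ is a point and $U=Y_o$ is the open cell. The intersection complex of $\overline{X_w}$ is $\IC_w$.

For a constructible function $\phi$ and a subvariety $Z$, we write $\chi(Z,\phi)$ for the weighted Euler characteristic, and omit $Z$ when it is the whole domain of $\phi$. A complex $\calF$ defines a function $\chi_\calF$ by the Euler characteristics of its stalks. For an irreducible subvariety $A$ we put
\[
\eps_A=(-1)^{\dim A}\Eu_A,
\]
extended by zero to $X$. Recall from \cite{Mac} that $\Eu_A$ equals $1$ on $A_{\reg}$, is multiplicative for products, and equals the multiplicity when $A$ is a curve. It is unchanged by taking a slice transverse to a Whitney stratification. Characteristic cycles are normalized so that $\Ch(\eps_Z)$ is the conormal variety of $Z$ when $Z$ is closed.

\section{Generic intersections}

\subsection{Transversality}
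Two constructible complexes, or two constructible functions, are called {\em transverse} if they are constructible for two algebraic Whitney stratifications whose strata meet transversally. By Kleiman's theorem \cite{Kl}, any two become transverse after one of them is moved by a generic element of $G$. The stratifications $\{X_w\}$ and $\{Y_w\}$ are transverse as they stand.

We need the following standard properties of non-characteristic restriction (see \cite{KS}, Sections 5.4 and 10.3).

\begin{lemma}\label{l:trans}
\begin{enumerate}[(1)]
\item If $\calF$ and $\calG$ are transverse, then $\DD(\calF\otimes\calG[-N])\cong\DD\calF\otimes\DD\calG[-N]$.
\item Let $i:Y\hookrightarrow X$ be a stratum of codimension $c$ in a Whitney stratification transverse to that of $\calF$. Then $i^*\calF[-c]$ is perverse if $\calF$ is, and the natural map $\calF\otimes i_*\QQ\to i_*i^*\calF$ is an isomorphism.
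\end{enumerate}
\end{lemma}

\subsection{The Euler pairing}\label{ss:pair}
Let $c_*(\phi)\in H_*(X,\ZZ)$ be the Chern--Schwartz--MacPherson class of $\phi$. We write $\phi\equiv\psi$ if $c_*(\phi)=c_*(\psi)$. Since $G$ is connected, $g_*\phi\equiv\phi$ for all $g\in G$. Define
\[
\langle\phi,\psi\rangle=(-1)^N\chi(\phi\cdot g_*\psi)\qquad\text{for generic }g\in G.
\]
Sch\"urmann's formula (\cite{Sch}, Theorem 1.2) states that $c_*(\phi)\cdot c_*(\psi)=c(TX)\cap c_*(\phi\psi)$ for transverse $\phi$ and $\psi$. Hence the pairing is well defined and depends only on $c_*(\phi)$ and $c_*(\psi)$. Slicing $A\times gA'$ by the diagonal gives
\begin{equation}\label{eq:eu}
\langle\eps_A,\eps_{A'}\rangle=(-1)^d\chi(\Eu_{A\cap gA'}).
\end{equation}

The classes $c_*(\eps_{X_w})$ form a basis of $H_*(X,\ZZ)$. Counting $T$-fixed points gives $\langle\eps_{X_v},\eps_{Y_w}\rangle=\delta_{v,w}$ (cf.\ \cite{AMSS1}). Therefore
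\[
\phi\equiv\sum_{w\in I}a_w(\phi)\,\eps_{X_w},\qquad\text{where }a_w(\phi)=\langle\phi,\eps_{Y_w}\rangle.
\]
In particular $a_o(\phi)=\chi(gU,\phi)$. As $Y_w$ is a translate of $X_{w_0w}$, where $w_0\in W$ is the longest element, we have
\begin{equation}\label{eq:expand}
\langle\phi,\psi\rangle=\sum_{w\in I}a_w(\phi)\,a_{w_0w}(\psi).
\end{equation}

\begin{defn}
A constructible function $\phi$ is {\em cell positive} if $a_w(\phi)\geq0$ for all $w\in I$.
\end{defn}

The inequality of \cite{SSW} shows that $\eps_{A'}$ is cell positive if $A'$ is smooth and affine. Together with \eqref{eq:eu} and \eqref{eq:expand}, this gives:

\begin{lemma}\label{l:cell}
For a fixed $A$, the inequality in \textup{(Q)} holds for all smooth affine $A'$ if and only if $\eps_A$ is cell positive.
\end{lemma}

\section{Tilting sheaves in general position}\label{s:tilt}

\subsection{A vanishing theorem}
Let $i_w:Y_w\hookrightarrow X$ be the inclusion. It is affine, so
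\[
\Delta^w=i_{w,!}\QQ[\dim Y_w],\qquad\nabla^w=i_{w,*}\QQ[\dim Y_w]
\]
are perverse. A perverse sheaf is {\em tilting} if it has one filtration with subquotients among the $\Delta^w$ and another with subquotients among the $\nabla^w$.

For each $w$ there is a tilting sheaf $\calT^w$, supported on $\overline{Y_w}$ and equal to $\QQ[\dim Y_w]$ on $Y_w$, such that
\begin{equation}\label{eq:min}
\text{the natural map }i_v^!\calT^w\to i_v^*\calT^w\text{ is zero for }v\neq w.
\end{equation}
It is constructed in \cite{BBM}, Sections 1.1--1.4. For \eqref{eq:min}, see also the proof of Lemma 2.2.3 in \cite{Yun}.

\begin{prop}\label{p:vanish}
Let $\calP$ be a perverse sheaf, constructible for a Whitney stratification transverse to $\{Y_w\}$. If $\calT$ is tilting, then $\HH^i(X,\calP\otimes\calT)=0$ for $i\neq-N$.
\end{prop}
\begin{proof}
If $Y_w$ has codimension $c$, then
\[
\HH^i(X,\calP\otimes\Delta^w[-N])=\HH^i_c(Y_w,i_w^*\calP[-c]).
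\]
The complex on the right is perverse by Lemma \ref{l:trans}(2), and $Y_w$ is affine. By Artin's theorem (\cite{BBD}, Section 4.1), this group vanishes for $i<0$. The same applies to $\DD\calP$, so Lemma \ref{l:trans}(1) gives $\HH^i(X,\calP\otimes\nabla^w[-N])=0$ for $i>0$. The first filtration of $\calT$ now gives vanishing below degree $-N$, and the second gives vanishing above it.
\end{proof}

\subsection{Duality with intersection complexes}

\begin{prop}\label{p:dual}
The dimension of $\HH^{-N}(X,\IC_v\otimes\calT^w)$ is $\delta_{v,w}$.
\end{prop}
\begin{proof}
By Proposition \ref{p:vanish}, the functor $\HH^{-N}(X,-\otimes\calT^w)$ is exact on perverse sheaves constructible for $\{X_u\}$. Let $j:X_v\hookrightarrow X$ be the inclusion and put $\calK=j^*\calT^w[-\dim Y_v]$. The sheaf $\IC_v$ is the image of $j_!\QQ[\dim X_v]\to j_*\QQ[\dim X_v]$. By exactness and Lemma \ref{l:trans}(2), the space in question is the image of
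\[
\HH^0_c(X_v,\calK)\to\HH^0(X_v,\calK).
\]

Let $k$ be the inclusion of the $T$-fixed point in $X_v$. A cocharacter of $T$ contracts $X_v$ to this point and preserves the strata $X_v\cap Y_u$ of $\calK$. So $k^!\calK\to R\Gamma_c(X_v,\calK)$ and $R\Gamma(X_v,\calK)\to k^*\calK$ are isomorphisms (\cite{KS}, Proposition 3.7.5). It remains to find the rank of $k^!\calK\to k^*\calK$ in degree $0$.

The open set $vU$ is isomorphic to $X_v\times Y_v$, in such a way that $Y_u\cap vU$ corresponds to $(X_v\cap Y_u)\times Y_v$. Since $Y_v$ is contractible, $\calT^w$ restricts to $\calK\boxtimes\QQ[\dim Y_v]$ on this set. By \eqref{eq:min}, the rank is $0$ for $v\neq w$. For $v=w$, the sheaf $\calK$ is a skyscraper of rank one, and the rank is $1$.
\end{proof}

\begin{theorem}\label{th:cone}
For any perverse sheaf $\calP$ on $X$ and generic $g\in G$,
\[
\chi_\calP\equiv\sum_{w\in I}\dim\HH^{-N}(X,g_*\calP\otimes\calT^w)\cdot\chi_{\IC_w}.
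\]
\end{theorem}
\begin{proof}
The classes $c_*(\chi_{\IC_w})$ form a basis of $H_*(X,\ZZ)$, by triangularity. By Propositions \ref{p:vanish} and \ref{p:dual}, the classes $c_*(\chi_{\calT^w})$ form the dual basis for the Euler pairing. The coefficient of $\chi_{\IC_w}$ is therefore $\langle\chi_\calP,\chi_{\calT^w}\rangle$. By Proposition \ref{p:vanish}, this is the stated dimension.
\end{proof}

Direct sums of the $\IC_w$ are perverse, so Theorem \ref{th:introcone} follows.

\begin{ex}\label{ex:quadric}
Let $X$ be the quadric threefold and $Z$ its Schubert divisor, a cone over a conic. The intersection complex of $Z$ is $\QQ_Z[2]$, whereas $\Eu_Z$ vanishes at the vertex. Thus $\eps_Z=\chi_{\QQ_Z[2]}-\chi_{\IC_o}$. By Theorem \ref{th:cone}, no perverse sheaf on $X$ has the Chern class of a positive multiple of $\eps_Z$, although $\Ch(\eps_Z)$ is effective.
\end{ex}

\section{Twisted conormal varieties}

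\subsection{The twisted cotangent bundle}
Let $L$ be an ample line bundle on $X$, with its $G$-linearization, and let $P^1(L)$ be its bundle of $1$-jets. Let $J$ be the total space of $P^1(L)\otimes L^{-1}$. The exact sequence
\[
0\to\Omega_X\to P^1(L)\otimes L^{-1}\to\calO_X\to0
\]
defines a smooth $G$-invariant map $s:J\to\AA^1$. We denote its fibers by $J_s$, so that $J_0=T^*X$. A section $f$ of $L$ gives a section $d\log f:=j^1(f)/f$ of $J_1$ over $\{f\neq0\}$.

\begin{lemma}\label{l:homog}
The group $G$ acts transitively on $J_1$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the character of $P$ that defines $L$. The frame bundle of $L$ is $G/\ker\lambda$, and $J$ is the quotient of its cotangent bundle by $\CC^\times$. Up to the sign of $\lambda$, the fiber of $J_1$ over the base point is thus $\{\xi\in\mathfrak g^*:\xi|_{\mathfrak p}=d\lambda\}$. The Killing form identifies it with $h+\mathfrak u$, where $h\in\mathfrak t$ and $\mathfrak u$ is the nilradical of $\mathfrak p$. Since $L$ is ample, no root of $\mathfrak u$ vanishes on $h$. So the orbit of $h$ under the unipotent radical of $P$ is open in $h+\mathfrak u$. An orbit of a unipotent group on an affine variety is also closed.
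\end{proof}

Let $A$ be an irreducible closed subvariety of $\{f\neq0\}$. Define $\Lambda_A\subset J$ as the closure of
\[
\{\eta+s\,d\log f(x)\;:\;x\in A_{\reg},\ \eta\in T^*_xX\text{ conormal to }A,\ s\in\CC\}.
\]
It is irreducible of dimension $N+1$ and stable under scaling. Let $\Lambda_{A,s}$ be its intersection with $J_s$, as a cycle. Then $\Lambda_{A,1}$ is a reduced irreducible variety of dimension $N$, and
\begin{equation}\label{eq:limit}
\Lambda_{A,0}=\Ch(\eps_A).
\end{equation}
Indeed, this is a local statement, so we may trivialize $L$. Let $j$ be the inclusion of $\{f\neq0\}$. Ginsburg's formula (\cite{Gi}, Theorem 3.2; see also \cite{SV1}, Section 3) states that
\[
\Ch(j_*\calF)=\lim_{s\to0}\big(\Ch(\calF)+s\,d\log f\big).
\]
Both sides depend additively on $\chi_\calF$, and $\chi_{j_*\calF}$ is the extension of $\chi_\calF$ by zero. Taking $\chi_\calF=\eps_A$ gives \eqref{eq:limit}.

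\subsection{The count}

\begin{theorem}\label{th:count}
Let $f$ and $f'$ be sections of $L$. Let $A$ and $A'$ be irreducible closed subvarieties of $\{f\neq0\}$ and $\{f'\neq0\}$, both possibly singular. For generic $g\in G$, the function $f/gf'$ has exactly $\langle\eps_A,\eps_{A'}\rangle$ critical points on $A_{\reg}\cap gA'_{\reg}$.
\end{theorem}
\begin{proof}
Let $Z=\Lambda_A\cap g\Lambda_{A'}$. We compare its fibers over $1$ and $0$.

By Lemma \ref{l:homog}, Kleiman's theorem applies on $J_1$. So $\Lambda_{A,1}$ and $g\Lambda_{A',1}$ meet transversally in finitely many points, all lying over $A_{\reg}\cap gA'_{\reg}$. A point of intersection over $x$ amounts to an equation
\[
d\log(f/gf')(x)=\eta'-\eta,
\]
with $\eta$ conormal to $A$ and $\eta'$ conormal to $gA'$. By transversality in $X$, the conormal space of $A\cap gA'$ at $x$ is the direct sum of these two conormal spaces. Thus $Z\cap J_1$ is in bijection with the set of critical points.

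The functions $\eps_A$ and $g_*\eps_{A'}$ are transverse. By \eqref{eq:limit}, the set $Z\cap J_0$ therefore lies in the zero section. Kashiwara's index theorem, with the formula for non-characteristic restriction to the diagonal (\cite{KS}, Sections 9.4 and 9.5), gives
\[
\deg\big(\Ch(\eps_A)\cdot\Ch(g_*\eps_{A'})\big)=(-1)^N\chi(\eps_A\cdot g_*\eps_{A'})=\langle\eps_A,\eps_{A'}\rangle.
\]

Since $Z$ is stable under scaling, it is the union of a closed subset of the zero section and the finitely many lines spanned by the points of $Z\cap J_1$. So $s:Z\to\AA^1$ is proper. The intersection product of $\Lambda_A$ and $g\Lambda_{A'}$ in $J$ is a one-dimensional class on $Z$, and it specializes to $\Lambda_{A,s}\cdot g\Lambda_{A',s}$ for each $s$. By conservation of number (\cite{Fu}, Sections 10.1 and 10.2), the degrees at $s=0$ and $s=1$ agree.
\end{proof}

For every ample $L$, the set $X-U$ is the zero set of a $B^-$-eigenvector in $H^0(X,L)$. Translating it, we get a section $f_w$ with $\{f_w\neq0\}=wU$. Both $X_w$ and $Y_w$ are closed in this open set.

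\begin{cor}\label{c:pos}
If $A$ is irreducible and closed in an affine open subset $V\subset X$, then $\eps_A$ is cell positive.
\end{cor}
\begin{proof}
The complement of $V$ is a divisor, hence the zero set of a section $f$ of a line bundle $L$. A generic translate of any complete curve meets this divisor and is not contained in it. So $L$ has positive degree on all Schubert curves, and is ample. Theorem \ref{th:count}, with $A'=Y_w$ and $f'=f_w$, gives $a_w(\eps_A)\geq0$.
\end{proof}

With Lemma \ref{l:cell}, this proves Theorem \ref{th:intropos}.

\begin{ex}\label{ex:triple}
Let $g_1,g_2\in G$ be generic. Apply Theorem \ref{th:count}, for the bundle $L^2$, to $X_w$ and the components of $X_u\cap g_1X_v$. We find that the signed Euler characteristic of $X_u\cap g_1X_v\cap g_2X_w$ is the number of critical points of $f_u\cdot g_1f_v/(g_2f_w)^2$ on this intersection.
\end{ex}

\section{Cuspidal curves and surfaces}\label{s:ex}

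In this section we prove Theorem \ref{th:main}.

\subsection{Reduction to small rank}\label{ss:red}
Say that $X$ is {\em bad} if some coefficient $a_w(\eps_A)$ is unbounded below as $A$ ranges over irreducible affine subvarieties of dimension at most $3$. By \eqref{eq:eu}, the second assertion of Theorem \ref{th:main} says that all flag varieties other than $\PP^1$ and $\PP^1\times\PP^1$ are bad.

Let $X'\subset X$ be the orbit of the base point under a standard Levi subgroup. It is a flag variety whose Schubert cells are Schubert cells of $X$. Since $c_*$ commutes with push-forward along $X'\hookrightarrow X$, the cell expansion of a function on $X'$ remains valid on $X$. So $X$ is bad if $X'$ is.

We may assume that $P$ contains no simple factor of $G$. If some factor has rank at least $2$, choose a simple root of it outside the Levi subgroup of $P$, together with an adjacent simple root. If there is no such factor, then $X=(\PP^1)^n$. It thus suffices to show that the following varieties are bad:
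\begin{enumerate}[(a)]
\item the plane $\PP^2$;
\item the flag varieties of types $B_2$ and $G_2$;
\item the threefolds $(\PP^1)^3$ and $\SL_3/B^+$.
\end{enumerate}
These are treated in Propositions \ref{p:curves}, \ref{p:dev} and \ref{p:three}.

\subsection{Curves}
Let $Z$ be an irreducible projective curve with normalization $\widetilde Z$. Let $\mu(z)$ be the multiplicity of the branch at $z\in\widetilde Z$. Then
\begin{equation}\label{eq:curve}
\chi(\Eu_Z)=\chi(\widetilde Z)+\sum_{z}(\mu(z)-1).
\end{equation}

\begin{prop}\label{p:curves}
The answer to \textup{(Q)} is positive for $\PP^1$ and $\PP^1\times\PP^1$. The plane $\PP^2$ is bad.
\end{prop}
\begin{proof}
For the first assertion, the smooth case leaves only singular curves $A\subset\PP^1\times\PP^1$. Let $Z$ be the closure of $A$, and let $d_1,d_2>0$ be the degrees of its two projections. Each projection has ramification index at least $\mu(z)$ at $z\in\widetilde Z$. By \eqref{eq:curve} and the Riemann--Hurwitz formula, $\chi(\Eu_Z)\leq2\min(d_1,d_2)$. The complement of $gU$ meets $Z$ in $d_1+d_2$ smooth points, and $\Eu_Z$ is positive. Hence
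\[
a_o(\eps_A)=-\chi(gU,\Eu_A)\geq d_1+d_2-\chi(\Eu_Z)\geq0.
\]
The other coefficients are $d_1$, $d_2$ and $0$, so Lemma \ref{l:cell} applies.

Now let $Z\subset\PP^2$ be a curve of degree $n$ and class $n^*$. The Riemann--Hurwitz formula for a generic projection gives $\chi(\Eu_Z)=2n-n^*$. Removing one smooth point from $Z$ leaves an affine curve $A$ with
\[
a_o(\eps_A)=n^*-n+1.
\]
If $Z$ is dual to a smooth curve of degree $k$, then $n=k(k-1)$ and $n^*=k$. So $a_o(\eps_A)=1-k(k-2)$.
\end{proof}

\subsection{Tangent developables}
The remaining examples rest on the following observation.

\begin{lemma}\label{l:remove}
Let $S\subset X$ be an irreducible surface and $C$ a smooth affine curve. Let $\nu:\AA^1\times C\to S$ be a finite surjective map such that the curves $F_t=\nu(\AA^1\times\{t\})$ are pairwise disjoint. For a finite set $\Sigma\subset C$, the surface $S_\Sigma=S-\bigcup_{t\in\Sigma}F_t$ is affine, and
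\[
\eps_{S_\Sigma}=\eps_S-\sum_{t\in\Sigma}\Eu_S\cdot\one_{F_t}.
\]
In particular, $X$ is bad if $a_o(\Eu_S\cdot\one_{F_t})>0$ for infinitely many $t$.
\end{lemma}
\begin{proof}
By disjointness, $\nu^{-1}(S_\Sigma)=\AA^1\times(C-\Sigma)$, which is affine. By Chevalley's theorem, its finite image $S_\Sigma$ is affine. The formula holds because the Euler obstruction is a local invariant.
\end{proof}

\begin{prop}\label{p:dev}
Every flag variety of type $B_2$ or $G_2$ is bad.
\end{prop}
\begin{proof}
First suppose that $P$ is maximal. Let $\alpha$ be the simple root outside its Levi subgroup, with fundamental weight $\omega$, and let $\beta$ be the other simple root. Embed $X$ in $\PP(V_\omega)$ as the orbit of the line through a highest weight vector $v$.

Choose a principal $\SL_2\to G$ whose standard Borel subgroup $B_0$ maps into $B^+$. The vector $v$ generates an irreducible $\SL_2$-module of highest weight
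\[
n=\sum_{\gamma>0}\langle\omega,\gamma^\vee\rangle\geq\dim X\geq3.
\]
The orbit of $[v]$ is a rational normal curve of degree $n$. The lowering operator for $\beta$ kills $v$, so the tangent line to this curve at $[v]$ is the Schubert line $\overline{X_{s_\alpha}}$. Hence the tangent developable of the curve lies in $X$.

Identify the module with binary forms of degree $n$. The developable is the image of the finite injective map
\[
\nu:\PP^1\times\PP^1\to X,\qquad(z,t)\mapsto[\ell_z\ell_t^{\,n-1}],
\]
where $\ell_z$ is a linear form vanishing at $z$. The image is smooth away from the rational normal curve. Along that curve it is locally the product of a line with the cusp $u\mapsto(u^2,u^3,\dots,u^n)$. So its Euler obstruction is $2$ on the curve and $1$ elsewhere.

Apply Lemma \ref{l:remove} to $S=\nu(\AA^1\times\AA^1)$. Each $F_t$ is a translate of the cell $X_{s_\alpha}$, and
\begin{equation}\label{eq:ruling}
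\Eu_S\cdot\one_{F_t}=\one_{F_t}+\one_{\nu(t,t)}\equiv-\eps_{X_{s_\alpha}}+\eps_{X_o}.
\end{equation}
The coefficient $a_o$ equals $1$, so $X$ is bad.

Now consider the $\PP^1$-bundle $\pi:G/B^+\to X$, and denote the Schubert cells of $G/B^+$ by $\widetilde X_w$. The closure $E$ of $\widetilde X_{s_\alpha}$ maps isomorphically to $\overline{X_{s_\alpha}}$. So $\nu$ lifts to
\[
\widetilde\nu:\PP^1\times\PP^1=\SL_2\times^{B_0}E\to G/B^+.
\]
Let $A_\Sigma$ be the complement of the image of $\widetilde\nu$ in $\pi^{-1}(S_\Sigma)$. Its pull-back along $\nu$ is the complement of a section in a $\PP^1$-bundle over an affine surface. By Chevalley's theorem, $A_\Sigma$ is an affine threefold. Its Euler obstruction is pulled back from $S$.

The part of $A_\emptyset$ over $F_t$ is a translate of $\widetilde X_{s_\alpha s_\beta}$. The part over a point is a translate of $\widetilde X_{s_\beta}$. The first equality in \eqref{eq:ruling} therefore gives
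\[
\eps_{A_\Sigma}\equiv\eps_{A_\emptyset}+|\Sigma|\cdot\big(\eps_{\widetilde X_{s_\alpha s_\beta}}-\eps_{\widetilde X_{s_\beta}}\big).
\]
Thus $a_{s_\beta}(\eps_{A_\Sigma})$ is unbounded below.
\end{proof}

\subsection{Envelopes of singular hyperplane sections}
Let $X$ be $(\PP^1)^3$ or $\SL_3/B^+$, and put $L=\calO(X-U)$. In both cases $L$ is ample of degree $6$, and $K_X=L^{-2}$.

Let $h_0,\dots,h_3$ be sections of $L$ without common zeros. Consider
\[
h(t)=h_0+h_1t+h_2t^2+h_3t^3,\qquad Z_t=\{h(t)=h'(t)=0\}\subset X,
\]
where the prime denotes the derivative in $t$. The sections $h_i$ define a finite map $X\to\PP^3$, and $Z_t$ is the preimage of a line. So $Z_t$ is a complete intersection curve of degree $6$. By adjunction it has arithmetic genus $1$.

\begin{lemma}\label{l:env}
Suppose that, for general $t$, the curve $Z_t$ is integral and passes through a singular point of the surface $\{h(t)=0\}$. Then $X$ is bad.
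\end{lemma}
\begin{proof}
We first construct a surface as in Lemma \ref{l:remove}. Let $\mathcal Z\subset X\times\PP^1$ be the set of pairs $(x,t)$ such that $t$ is a multiple root of the binary cubic with coefficients $h_i(x)$. A nonzero binary cubic has at most one multiple root. So $\mathcal Z\to X$ is finite and injective.

Let $C\subset\AA^1$ be a dense open subset, which we shrink as needed. The part of $\mathcal Z$ over $C$ is an irreducible surface with fibers $Z_t$. Its image $S'$ is locally closed in $X$. For $t\in C$, let $p_t\in Z_t$ be a singular point of $\{h(t)=0\}$. Then $p_t$ is also singular on $Z_t$, so $Z_t$ is rational. By generic smoothness and Tsen's theorem, the normalization of $S'$ has the form
\[
\nu:\PP^1\times C\to S',
\]
where $\PP^1\times\{t\}$ is the normalization of $Z_t$. We choose the coordinate on $\PP^1$ so that $\nu(\{\infty\}\times C)$ lies in the smooth locus of $S'$. Then Lemma \ref{l:remove} applies to $S=\nu(\AA^1\times C)$.

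Next we describe $\Eu_{S'}$ along a general $Z_t$. Let $R$ be an irreducible curve in $\PP^1\times C$. Near a general point of $R$ there are analytic coordinates in which $R=\{b=0\}$ and
\[
\nu(a,b)=(a,\ b^\mu\nu_2(a,b),\ b^\mu\nu_3(a,b)),\qquad\nu_2(0,0)\neq0.
\]
The corresponding branch of a transverse slice of $S'$ has multiplicity $\mu$, and $\wedge^2d\nu$ vanishes to order $\mu-1$ along $R$. Outside a finite set, $\Eu_{S'}$ is the sum of the multiplicities of these branches. Hence, for general $t$,
\begin{equation}\label{eq:r}
\chi(Z_t,\Eu_{S'})=2+r,
\end{equation}
where $r$ is the number of zeros of $\wedge^2d\nu$ on $\PP^1\times\{t\}$, counted with multiplicity.

We now show that $r\geq6$. Since $\wedge^2TX=\Omega_X\otimes L^2$, we may regard $\wedge^2d\nu$ as a section of $K_{\PP^1\times C}\otimes\nu^*(\Omega_X\otimes L^2)$. It annihilates the image of $d\nu$. The differential of $h(t)$ along $X$ gives a section $\theta$ of $\nu^*(\Omega_X\otimes L)$. It also annihilates the image of $d\nu$, because both $h(t)$ and $h'(t)$ vanish at $\nu(z,t)$. It is nonzero at the smooth points of $Z_t$. So the two sections are proportional, and their ratio is a rational section of $K_{\PP^1\times C}\otimes\nu^*L$. This bundle has degree $-2+6=4$ on a fiber. Thus $r$ is $4$ plus the number of zeros of $\theta$ on the fiber. The differential of $h(t)$ vanishes at $p_t$, which has multiplicity at least $2$ on $Z_t$. So $\theta$ has at least two zeros, and $r\geq6$.

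For generic $g$, the complement of $gU$ meets $Z_t$ in six points, all in the smooth locus of $S$. To pass from $Z_t$ to $F_t\cap gU$, we remove these points and $\nu(\infty,t)$. By \eqref{eq:r},
\[
a_o(\Eu_S\cdot\one_{F_t})=2+r-7\geq1.
\]
Lemma \ref{l:remove} completes the proof.
\end{proof}

\begin{prop}\label{p:three}
The varieties $(\PP^1)^3$ and $\SL_3/B^+$ are bad.
\end{prop}
\begin{proof}
We exhibit a cubic $h(t)$ satisfying the hypothesis of Lemma \ref{l:env} in each case.

On $(\PP^1)^3$, let $e_1,e_2,e_3$ be the elementary symmetric functions of the coordinates $u_1,u_2,u_3$. Take
\[
h(t)=\sum_{j}(t+u_j)\prod_{i\neq j}(t-u_i)=3t^3-e_1t^2-e_2t+3e_3.
\]
The coefficients have no common zero as sections of $\calO(1,1,1)$. For $t\neq0$, put $w_j=(u_j+t)/(u_j-t)$. Where all $w_j$ are finite, the equations of $Z_t$ become
\[
w_1+w_2+w_3=0,\qquad w_1^2+w_2^2+w_3^2=3.
\]
The closure of this conic has degree $2$ over each factor, hence total degree $6$. It is therefore all of $Z_t$, and $Z_t$ is integral. The point $u=(t,t,t)$ lies on $Z_t$, and $h(t)$ vanishes there to order $2$.

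Next write $\SL_3/B^+=\{(x,y)\in\PP^2\times\PP^2:y^\top x=0\}$. Take $h(t)=y^\top M(t)x$, where
\[
M(t)=\begin{pmatrix}1&t&-t^2\\ t^2&t^3&t\\ t&t^2&0\end{pmatrix}.
\]
The coefficients are
\[
x_1y_1,\qquad x_2y_1+x_3y_2+x_1y_3,\qquad -x_3y_1+x_1y_2+x_2y_3,\qquad x_2y_2.
\]
If the first and last vanish, then $x_iy_i=0$ for all $i$, so one of $x,y$ is a coordinate vector. The two middle coefficients are then, up to sign, the remaining coordinates of the other vector. So there is no common zero.

The vectors $x=(t,-1,0)$ and $y=(t,t^2,-1-t^3)$ satisfy
\[
M(t)x=0,\qquad y^\top M(t)=0,\qquad y^\top x=0.
\]
They give a singular point of $\{h(t)=0\}$. Differentiating the first identity shows that $y^\top M'(t)x=0$, so this point lies on $Z_t$.

Integrality is an open condition in a flat proper family, so it remains to check that $Z_1$ is integral. With $\sigma=x_1+x_2$, we compute
\[
\det\big(x,\,M(1)x,\,M'(1)x\big)=x_3^3+\sigma x_3^2+2\sigma^2x_3-\sigma^3-2x_2x_3^2.
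\]
In the coordinates $\sigma,x_2,x_3$, this cubic is linear in $x_2$ with coprime coefficients, hence irreducible. Its only singular point is $x=(1,-1,0)$, where $M'(1)x=(-1,-1,-1)$ is not proportional to $x$. So the three vectors span a plane at every point of the cubic, and $y$ is determined as the equation of that plane. Thus $Z_1$ maps isomorphically onto the cubic.
\end{proof}

By Section \ref{ss:red}, Propositions \ref{p:curves}, \ref{p:dev} and \ref{p:three} prove Theorem \ref{th:main}.

\begin{remark}
All our counterexamples are singular in codimension one. We do not know whether the inequality in (Q) holds for every normal affine $A$.
\end{remark}

\begin{thebibliography}{AMSS2}

\bibitem[AMSS1]{AMSS1} P. Aluffi, L. Mihalcea, J. Sch\"urmann, C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023), 3257--3320.

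\bibitem[AMSS2]{AMSS2} P. Aluffi, L. Mihalcea, J. Sch\"urmann, C. Su, \emph{Positivity of Segre--MacPherson classes}, Facets of algebraic geometry, Vol. I, Cambridge Univ. Press, 2022, 1--28.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BBM]{BBM} A. Beilinson, R. Bezrukavnikov, I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004), 547--557.

\bibitem[FK]{FK} J. Franecki, M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. 104 (2000), 171--180.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gi]{Gi} V. Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986), 327--402.

\bibitem[Huh]{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.

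\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[LSZZ]{LSZZ} C. Lenart, C. Su, K. Zainoulline, C. Zhong, \emph{Geometric properties of the Kazhdan--Lusztig Schubert basis}, Algebra Number Theory 17 (2023); arXiv:2009.06595.

\bibitem[Mac]{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem[Na]{Na} D. Nadler, \emph{Morse theory and tilting sheaves}, Pure Appl. Math. Q. 2 (2006); arXiv:math/0604428.

\bibitem[SV1]{SV1} W. Schmid, K. Vilonen, \emph{Characteristic cycles of constructible sheaves}, Invent. Math. 124 (1996), 451--502.

\bibitem[SV2]{SV2} W. Schmid, K. Vilonen, \emph{Two geometric character formulas for reductive Lie groups}, J. Amer. Math. Soc. 11 (1998), 799--867.

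\bibitem[Sch]{Sch} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, Singularities in geometry, topology, foliations and dynamics, Birkh\"auser, 2017, 207--231.

\bibitem[SSW]{SSW} J. Sch\"urmann, C. Simpson, B. Wang, \emph{A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells}, arXiv:2303.13833.

\bibitem[STV]{STV} J. Seade, M. Tib\u{a}r, A. Verjovsky, \emph{Global Euler obstruction and polar invariants}, Math. Ann. 333 (2005), 393--403.

\bibitem[Yun]{Yun} Z. Yun, \emph{Weights of mixed tilting sheaves and geometric Ringel duality}, Selecta Math. (N.S.) 14 (2009), 299--320.

\end{thebibliography}

\end{document}
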